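\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Optimal Gaussian Approximation\\ for Multiple Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract.} We give a short, self-contained proof of the Gaussian
approximation of Karmakar and Wu for nonstationary vector-valued processes. No
strong approximation theorem is used as an input. Instead of constructing a
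coupling, we compare expectations of Lipschitz functions of the path by a
Taylor expansion. The proof treats all decay rates at once and gives somewhat
more. With $p$ moments and a cumulative dependence measure of order
$i^{-\chi}$, the error is $o(n^{1/p})$ in mean as soon as $\chi>(p-2)/4$.

\section{Introduction}

A strong invariance principle places a partial sum process and a Gaussian
process on one probability space and bounds the distance between their paths.
For independent and identically distributed (i.i.d.) variables with $p>2$
moments, the optimal error $o(n^{1/p})$ goes back to Koml\'os, Major and
Tusn\'ady (1975, 76, \cite{KMT}). Sakhanenko (1984, \cite{Sak84}; 2006,
\cite{Sak06}) allowed unequal distributions. Einmahl (1987, 89, \cite{Ein}) and
G\"otze and Zaitsev (2008, \cite{GZ}), among others, treated independent
vectors. These are difficult theorems.

We consider the mean zero, $\R^d$-valued, possibly nonstationary process
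\begin{equation}\label{eq:model}
X_i=H_i(\epsilon_i,\epsilon_{i-1},\ldots),\qquad S_i=X_1+\cdots+X_i,
\end{equation}
where the $\epsilon_i$, $i\in\mathbb Z$, are i.i.d. and the $H_i$ are
measurable. The problem is to find, for each $n$, a copy $(S_i^c)_{i\le n}$ of
$(S_i)_{i\le n}$ and independent mean zero Gaussian vectors
$Y_1^c,\ldots,Y_n^c$, possibly singular, such that
\begin{equation}\label{eq:goal}
\max_{i\le n}|S_i^c-G_i^c|=o_P(\tau_n),\qquad G_i^c=Y_1^c+\cdots+Y_i^c .
\end{equation}

For stationary processes, the rate $\tau_n=n^{1/p}$ was obtained by Liu and Lin
(2009, \cite{LL}) when $p<4$, and by Berkes, Liu and Wu (2014, \cite{BLW}) when
$d=1$. Karmakar and Wu (2020, \cite{KW}) reached it for the model
\eqref{eq:model} and all $p>2$, and gave a rate for every polynomial decay of
dependence. Their proof applies the theorem of \cite{GZ} twice, and Einmahl's
in a borderline case. Much of its length goes into checking the hypotheses of
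\cite{GZ} for random conditional covariances, and into repairing matrices that
may not be positive definite. Four ranges of the parameters are handled
separately.

Bonnerjee, Karmakar and Wu (2024, \cite{BKW}) later identified the covariance
of the Gaussian process for $d=1$. More direct methods have been developed for
high dimensions and for random fields, by Mies and Steland (2023, \cite{MS}),
Fang, Su, Wang and Wang (2026, \cite{FSWW}), and Bonnerjee and Karmakar (2026,
\cite{BK}). They do not give the rate $n^{1/p}$ for $p>4$.

In this paper we prove the theorems of \cite{KW} from Kantorovich--Rubinstein
duality and the inequalities of Doob, Burkholder and Rosenthal. There are two
simplifications. First, the approximation for independent vectors is proved
directly. It rests on an elementary bound for third derivatives of a smoothed
Lipschitz function (Lemma \ref{lem:third}), which we have not seen elsewhere.
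Second, we take blocks much longer than the range of dependence. Conditioning
on their borders is then a bounded perturbation, and all the covariance bounds
that we need hold deterministically.

Several ideas are borrowed. Conditioning on the borders and regrouping come
from \cite{BLW} and \cite{KW}. Smoothing one half of the summands by a Gaussian
version of the other half is Sakhanenko's device \cite{Sak84}, in the form used
by Grama and Nussbaum (2002, \cite{GN}). Dyadic averages go back to \cite{KMT},
and the truncated moments that we use to \cite{Sak06}. Stein's method was
applied to functions of a path by Barbour (1990, \cite{Bar}), and to Lipschitz
functions, with slower rates, by Coutin and Decreusefond (2020, \cite{CD}).
Chatterjee (2012, \cite{Cha}) used it in a different way to couple the simple
random walk. Our two moment lemmas follow \cite{LL} and Liu, Xiao and Wu (2013,
\cite{LXW}).

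Section \ref{sec:main} states the results and section \ref{sec:appl} gives an
example. Section \ref{sec:ideas} sets up the method. In section \ref{sec:KW} we
deduce the theorems of \cite{KW} from our main theorem, which is proved in
sections \ref{sec:details} and \ref{sec:useful}.

We write $|\cdot|$ for the Euclidean norm and $\|Y\|_p=(E|Y|^p)^{1/p}$.
Symmetric matrices are compared in the positive semi-definite order. For a
finite sequence $x=(x_1,\ldots,x_N)$ in $\R^d$, put
\[
|x|_*=\max_{k\le N}|x_1+\cdots+x_k|,
\]
and let $x_J$ be its restriction to an interval $J$. Constants $C$ may change
from line to line. They never depend on a sample size, on a block length, or on
the parameter $\eta$ of section \ref{sec:details}.

\section{Main Results}\label{sec:main}

Let $p>2$. Let $X_{i,(k)}$ be $X_i$ with $\epsilon_k$ replaced by an
independent copy. The functional dependence measure of Wu (2005, \cite{Wu}) and
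its tail sum are
\[
\delta_{j,p}=\sup_i\|X_i-X_{i,(i-j)}\|_p,\qquad
\Theta_{i,p}=\sum_{j\ge i}\delta_{j,p}.
\]
We assume that, for some $\chi>0$,
\begin{equation}\label{eq:decay}
\Theta_{i,p}\le C(i+1)^{-\chi},\qquad i\ge0,
\end{equation}
together with the two conditions of \cite{KW}:
\begin{itemize}
\item[(2.A)] The family $(|X_i|^p)_{i\ge1}$ is uniformly integrable.
\item[(2.B)] For some $\lambda_*>0$ and $l_*$, we have
$\Var(S_{t+l}-S_t)\ge\lambda_*lI_d$ whenever $t\ge1$ and $l\ge l_*$.
\end{itemize}

\begin{theorem}\label{th:main}
Assume $E(X_i)=0$, (2.A), (2.B) and \eqref{eq:decay}. Let $2<s\le p$ and
$s<2+4\chi$. Then the processes in \eqref{eq:goal} can be constructed so that
\[
E\max_{i\le n}|S_i^c-G_i^c|=o(n^{1/s}).
\]
In particular, \eqref{eq:goal} holds with $\tau_n=n^{1/p}$ if $\chi>(p-2)/4$.
\end{theorem}

The rates in \cite{KW} are expressed through
\begin{gather*}
f_1=p^2\chi^2+p^2\chi,\qquad f_2=2p\chi^2+3p\chi-2\chi,\\
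f_3=p^3(1+\chi)^2+6f_1+4p\chi-2,\qquad f_4=2p(2p\chi^2+3p\chi+p-2),
\end{gather*}
and
\begin{gather}
\chi_0=\frac{p^2-4+(p-2)\sqrt{p^2+20p+4}}{8p},\notag\\
\frac1r=\frac{f_1+p^2\chi+p^2-2p+f_2-\chi\sqrt{(p-2)(f_3-3p)}}{f_4}.\label{eq:r}
\end{gather}

\begin{theorem}\label{th:KW}
Assume $E(X_i)=0$, (2.A), (2.B) and \eqref{eq:decay}. Then \eqref{eq:goal}
holds with $\tau_n=n^{1/r}$ if $\chi<\chi_0$, and with $\tau_n=n^{1/p}$ if
$\chi\ge\chi_0$.
\end{theorem}

Theorem \ref{th:KW} contains Theorems 2.1 and 2.2 of \cite{KW}. Those require
an additional factor $(\log i)^{-A}$ in \eqref{eq:decay}, and give
$n^{1/p}\log n$ when $\chi=\chi_0$ and $p\ge4$. For $\chi<\chi_0$, Theorem
\ref{th:main} gives an exponent strictly smaller than $1/r$. We do not claim
that the threshold $(p-2)/4$ is sharp.

\section{An Application}\label{sec:appl}

Consider the vector linear process $X_i=\sum_{j\ge0}B_j\epsilon_{i-j}$, where
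$E(\epsilon_0)=0$, $\|\epsilon_0\|_p<\infty$, and the $d\times d$ matrices
$B_j$ satisfy $\sum_{j\ge i}|B_j|=O(i^{-\chi})$. Then \eqref{eq:decay} holds
because $\delta_{j,p}\le2|B_j|\,\|\epsilon_0\|_p$, and (2.A) holds by
stationarity. If $B=\sum_jB_j$ and $\Var(\epsilon_0)$ are nonsingular, (2.B)
follows from $\Var(S_l)/l\to B\Var(\epsilon_0)B\tran$. For $p=4$, Theorem
\ref{th:main} gives the rate $n^{1/4}$ for all $\chi>1/2$, whereas $\chi_0=1$.

\section{Key Ideas of the Proof of Theorem \ref{th:main}}\label{sec:ideas}

\subsection{A distance in place of a coupling:}
For integrable random sequences $\xi,\zeta$ of the same finite length, let
$\D(\xi,\zeta)$ be the minimum of $E|\xi-\zeta|_*$ over all couplings of their
laws. By Kantorovich--Rubinstein duality \cite[Theorem 5.10]{Vil}, the minimum
is attained and
\begin{equation}\label{eq:dual}
\D(\xi,\zeta)=\sup\big\{|Ef(\xi)-Ef(\zeta)|:\ |f(x)-f(y)|\le|x-y|_*
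\text{ for all }x,y\big\}.
\end{equation}
After mollifying, we may take $f$ smooth. The following rules are immediate and
will be used freely.
\begin{itemize}
\item[(a)] $\D$ obeys the triangle inequality, and
$\D(\xi,\zeta)\le E|\xi-\zeta|_*$ for any coupling.
\item[(b)] $\D$ does not increase if we add an independent sequence to both
arguments, or insert zeros at the same places in both.
\item[(c)] If the conditional laws given some $\alpha$ are almost surely at
distance at most a constant $c$, then $\D(\xi,\zeta)\le c$.
\item[(d)] Cut $x$ into consecutive blocks $J$ and move the sum of each block
to its last position. This changes $x$ by at most $\max_J|x_J|_*$ in the norm
$|\cdot|_*$.
\end{itemize}
We also use two classical inequalities, each combined with Doob's
\cite[Chapter 2]{HH}. Let $t\ge2$, and let $\xi$ be a sequence of martingale
differences in \eqref{eq:burk}, and of independent mean zero vectors in
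\eqref{eq:ros}. With $C=C(d,t)$,
\begin{align}
\big\||\xi|_*\big\|_t^2&\le C\sum_k\|\xi_k\|_t^2,\label{eq:burk}\\
E|\xi|_*^t&\le C\sum_kE|\xi_k|^t+C\Big(\sum_kE|\xi_k|^2\Big)^{t/2}.\label{eq:ros}
\end{align}

\subsection{Outline of the independent case:}
Suppose that $M$ independent summands come with additive Gaussian noise. The
noise smooths the function $f$ in \eqref{eq:dual}. The usual interpolation
bounds the cost of making the summands Gaussian by a sum of $M$ third
derivatives. The gradient of $f$, as a sequence in time, has total variation at
most one, and this makes the whole sum $O(M^\theta)$ for any $\theta>0$. To
obtain the noise, we first make the even-numbered summands Gaussian by
induction.

\subsection{Outline of the dependent case:}
We pass to an $m$-dependent process, form blocks of length $\ell\gg m$, and
truncate the sums over the first and last $m$ terms of each block. Given the
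innovations at the borders, the blocks are independent and can be made
Gaussian. Each Gaussian block splits into two halves, one attached to each
border. Joining the two halves at each border gives independent vectors again.

\section{Proof of Theorem \ref{th:KW}}\label{sec:KW}

Since $p+2+\sqrt{p^2+20p+4}>2p$, we have $\chi_0>(p-2)/4$. So for
$\chi\ge\chi_0$ we apply Theorem \ref{th:main} with $s=p$. For $\chi<\chi_0$ we
apply it with $s=r$, and must check that $2<r<\min(p,2+4\chi)$.

Put $f_0=(p-2)(p\chi+p-1)$. Expanding gives $f_1-f_2=\chi f_0$ and
$(p-2)(f_3-3p)=f_0^2+2(p-2)f_4$. Hence \eqref{eq:r} says that
$1/r=1/2-\chi L$, where $L$ is the unique positive root of
\begin{align*}
Q(x)&=\tfrac12f_4x^2-f_0x-(p-2)\\
&=2(1+px)(1-x)-p\{1-(1+2\chi)x\}\{1+(1+\chi)px\}.
\end{align*}
The second form shows that $Q(1/(1+2\chi))>0$. The first gives
\[
Q\Big(\frac{p-2}{2p\chi}\Big)
=\frac{p-2}{4p\chi^2}\big\{(p-2)^2+(p^2-4)\chi-4p\chi^2\big\}>0,
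\]
because $\chi_0$ is the positive root of the expression in braces. Thus $L$ is
smaller than both $1/(1+2\chi)$ and $(p-2)/(2p\chi)$. Equivalently, $1/r$
exceeds both $1/(2+4\chi)$ and $1/p$. Finally, $L>0$ gives $r>2$. \qed

\section{Detailed Steps of the Proof of Theorem \ref{th:main}}\label{sec:details}

The assumptions remain true when $p$ is lowered. We therefore take $s=p$, so
that $\chi>(p-2)/4$. Write
\[
X_i^{[h]}=E(X_i\mid\epsilon_{i-h+1},\ldots,\epsilon_i),\qquad
X_i^{[0]}=0,\qquad X_i^{[\infty]}=X_i .
\]

\subsection{Preparation stage:}

\subsubsection{Choice of parameters:}
Since $\chi>(p-2)/4$, we can fix $\mu$ with $(p-2)/(2p\chi)<\mu<2/p$. The
number $\omega=1-(1-2/p)q/(q-2)$ increases to $2/p$ as $q\to\infty$. Fix
$q\ge\max(p,3)$ so large that
\begin{equation}\label{eq:q}
1-\omega+(\mu-\omega)q/2<0,\qquad 1-\omega+\mu-\omega p/2<0 .
\end{equation}
In particular $\mu<\omega$. Fix $\eta\in(0,1)$. Let $m$ and $N$ be the smallest
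powers of two with $m\ge n^\mu$ and $N^{1/2-1/q}\ge\eta^{-1}n^{1/2-1/p}$. Put
\[
\ell=\lceil n/N\rceil,\qquad \tau=\sqrt\ell\,N^{1/q},\qquad
\sigma^2=\lambda_*\ell/200 .
\]
For fixed $\eta$, the numbers $N$ and $\ell$ are of order $n^{1-\omega}$ and
$n^\omega$, so $m/\ell\to0$. From now on $n$ is large, depending on $\eta$.
Then $\ell\ge3m$, $n\le N\ell\le2n$ and
$\eta n^{1/p}/2\le\tau\le2\eta n^{1/p}$. Moreover,
\begin{equation}\label{eq:small}
\sqrt n\,m^{-\chi}\le\tau,\qquad \kappa_\ell(N\ell)^{1/p}\le\tau,\qquad
N(m/\ell)^{q/2}+Nm\ell^{-p/2}\le1,
\end{equation}
where $\kappa_l\to0$ is the sequence of Lemma \ref{lem:nagaev}. The first bound
holds by the choice of $\mu$, and the third by \eqref{eq:q}. We show that each
replacement below costs at most $C\tau$ in the distance $\D$.

\subsubsection{$m$-dependence and blocking approximations:}
By Lemma \ref{lem:mdep}, replacing $(X_i)_{i\le N\ell}$ by
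$(X_i^{[m]})_{i\le N\ell}$ costs at most $C\sqrt n\,m^{-\chi}\le C\tau$. Let
$J_k=((k-1)\ell,k\ell]$ for $k\le N$. Lemma \ref{lem:nagaev} gives
\begin{equation}\label{eq:RR}
|X^{[m]}_{J_k}|_*\le R_k+R_k',\qquad \|R_k\|_q\le C\sqrt\ell,\qquad
\|R_k'\|_p\le\kappa_\ell\,\ell^{1/p}.
\end{equation}
By (d), moving the sum over each $J_k$ to the position $k\ell$ costs at most
\[
E\max_k(R_k+R_k')\le C\sqrt\ell\,N^{1/q}+\kappa_\ell(N\ell)^{1/p}\le C\tau .
\]
By (b), it remains to approximate the sequence of the $N$ block sums.

\subsubsection{Truncation at the borders:}
Write the $k$th block sum as $W_k^-+U_k+W_k^+$. Here $W_k^-$ is the sum of the
first $m$ terms and $W_k^+$ is the sum of the last $m$ terms. Let $W$ be either
of them. Lemma \ref{lem:nagaev} with $l=m$ gives $|W|\le2\max(R,R')$, where
$\|R\|_q\le C\sqrt m$ and $\|R'\|_p\le Cm^{1/p}$. Hence
\[
E|W|\one_{|W|>\sigma}\le\sigma E\{(2R/\sigma)^q+(2R'/\sigma)^p\}
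\le C\sigma\{(m/\ell)^{q/2}+m\ell^{-p/2}\}.
\]
By \eqref{eq:small}, replacing all $2N$ of these vectors by
$W\one_{|W|\le\sigma}-E(W\one_{|W|\le\sigma})$ costs at most
$C\sigma\le C\tau$. We keep the names $W_k^\pm$ for the new vectors, and set
$\xi_k=W_k^-+U_k+W_k^+$.

By Lemma \ref{lem:mdep}, $\|U_k\|_2\le C\sqrt\ell$, and $U_k$ differs from
$S_{k\ell-m}-S_{(k-1)\ell+m}$ by at most $C\sqrt\ell\,m^{-\chi}$ in
$\|\cdot\|_2$. So (2.B) gives
\begin{equation}\label{eq:varU}
100\sigma^2I_d\le\Var(U_k)\le C\sigma^2I_d .
\end{equation}

\subsection{Conditional Gaussian approximation:}
Put $\phi_N(x)=\min(|x|^q,N^{1-2/q}|x|^2)$. The next result is of the type
obtained in \cite{GZ}, but asks only for a bound in mean. It is proved in
section \ref{sec:indep}.

\begin{proposition}\label{prop:indep}
Let $q\ge3$ and let $N$ be a power of two. Let $\xi_1,\ldots,\xi_N$ be
independent mean zero vectors in $\R^d$ with $E\phi_N(\xi_k)\le\Lambda$ and
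$\Var(\xi_k)\ge I_d$. Let $\gamma_k\sim N(0,\Var(\xi_k))$ be independent. Then
$\D(\xi,\gamma)\le CN^{1/q}$, where $C$ depends only on $d$, $q$ and $\Lambda$.
\end{proposition}

Note that $\phi_N(x+y)\le2^q\{\phi_N(x)+\phi_N(y)\}$ and
$\phi_N(x)\le\min(|x|^q,N^{1-p/q}|x|^p)$. Since $|U_k|\le2(R_k+R_k')$, the
bounds \eqref{eq:RR} and \eqref{eq:small} give
\begin{equation}\label{eq:momU}
E\phi_N(U_k/\sigma)\le C(1+\kappa_\ell^pN\ell/\tau^p)\le C .
\end{equation}

Divide the innovations into borders and interiors,
\[
\alpha_k=(\epsilon_i:k\ell-m<i\le k\ell),\qquad
\beta_k=(\epsilon_i:(k-1)\ell<i\le k\ell-m),
\]
and let $\alpha=(\alpha_0,\ldots,\alpha_N)$. The vector $U_k$ is a function of
$\beta_k$. The vector $W_k^-$ is a function of $\alpha_{k-1}$ and the first $m$
entries of $\beta_k$, and $W_k^+$ is a function of $\alpha_k$ and the last $m$
entries of $\beta_k$. Given $\alpha$, therefore, the $\xi_k$ are independent,
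and $W_k^-$ is independent of $W_k^+$. It follows that
\[
\Var(\xi_k\mid\alpha)=V_k^-+V_k^+,\qquad
V_k^\pm=\Var(U_k+W_k^\pm\mid\alpha)-\tfrac12\Var(U_k).
\]
In any unit direction, the conditional standard deviation of $W_k^\pm$ is at
most $\sigma$. By \eqref{eq:varU} this is at most one tenth of that of $U_k$.
Hence $\Var(U_k+W_k^\pm\mid\alpha)\ge0.81\Var(U_k)$, and
\begin{equation}\label{eq:V}
\sigma^2I_d\le V_k^\pm\le C\sigma^2I_d\qquad\text{for every value of }\alpha .
\end{equation}

Let $Z_k^\pm$ be i.i.d. $N(0,I_d)$, independent of $\alpha$, and define
\[
\zeta_k^\pm=E(W_k^\pm\mid\alpha)+(V_k^\pm)^{1/2}Z_k^\pm .
\]
Given $\alpha$, the vectors $\zeta_k^-+\zeta_k^+$ are independent and Gaussian,
with the same means and covariances as the $\xi_k$. Also,
$\xi_k-E(\xi_k\mid\alpha)$ differs from $U_k$ by at most $4\sigma$, and $U_k$
is independent of $\alpha$. By \eqref{eq:momU} and \eqref{eq:V}, Proposition
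\ref{prop:indep} applies conditionally to
$\{\xi_k-E(\xi_k\mid\alpha)\}/\sigma$, with a nonrandom $\Lambda\le C$. Rule
(c) gives
\[
\D(\xi,\zeta^-+\zeta^+)\le C\sigma N^{1/q}\le C\tau .
\]

\subsection{Regrouping and unconditional Gaussian approximation:}
Put $\zeta_0^+=0$ and $\zeta_k=\zeta_{k-1}^++\zeta_k^-$ for $1\le k\le N$. By
\eqref{eq:V}, $\|\zeta_k^\pm\|_q\le C\sigma$. The $k$th partial sums of $\zeta$
and of $\zeta^-+\zeta^+$ differ by $\zeta_k^+$, so
\[
\D(\zeta^-+\zeta^+,\zeta)\le E\max_k|\zeta_k^+|\le C\sigma N^{1/q}\le C\tau .
\]
Now $\zeta_k$ is a function of $(\alpha_{k-1},Z_{k-1}^+,Z_k^-)$, so the
$\zeta_k$ are independent. They have mean zero, and
$\Var(\zeta_k)\ge E(V_k^-)\ge\sigma^2I_d$. Proposition \ref{prop:indep},
applied to $\zeta/\sigma$, gives independent mean zero Gaussian vectors
$\gamma_k$ with $\D(\zeta,\gamma)\le C\tau$.

Set $Y_{k\ell}=\gamma_k$, and $Y_i=0$ for all other $i$. Adding the costs and
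keeping the first $n$ coordinates, we obtain for all large $n$
\[
\D\big((X_i)_{i\le n},(Y_i)_{i\le n}\big)\le C\tau\le C\eta n^{1/p}.
\]
The constant does not depend on $\eta$. Letting $\eta\to0$ slowly with $n$ and
taking an optimal coupling proves Theorem \ref{th:main}. \qed

\begin{remark}
As in \cite{KW}, this coupling depends on $n$. One coupling can serve all $n$.
For $i\in I_k=(2^k,2^{k+1}]$, let $\hat X_i=X_i^{[i-2^k]}$. The blocks
$\hat X_{I_k}$ are independent. Choose $a$ with $1/2-1/p<a<\min(\chi,1/2)$. The
proof of Lemma \ref{lem:mdep} gives
\[
E|X_{I_k}-\hat X_{I_k}|_*\le C\sum_g\delta_{g,p}\min(g,2^k)^{1/2}
\le C2^{k(1/2-a)}=o(2^{k/p}).
\]
All our estimates are uniform under shifts of time. So each $\hat X_{I_k}$ can
be coupled with a sequence of independent mean zero Gaussian vectors at cost
$o(2^{k/p})$. Do this independently over $k$, and sum over $k\le\log_2n$.
\end{remark}

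\section{Some Useful Results}\label{sec:useful}

\subsection{Independent vectors:}\label{sec:indep}
For $h\in\R^d$, let $e_kh$ be the sequence with $h$ in position $k$ and zeros
elsewhere. Write $\nabla_k$ for the gradient in the $k$th entry, and
$\partial_v$ for the derivative along a sequence $v$. The letter $Z$ denotes a
sequence of i.i.d. $N(0,I_d)$ vectors, independent of everything else.

\begin{lemma}\label{lem:third}
Let $M=2^\nu$. Let $f$ be a smooth function on $(\R^d)^M$ that is $1$-Lipschitz
for $|\cdot|_*$, and let $F(x)=Ef(x+Z)$. Define
\[
\Psi_k(x,a)=\sup_{|h|\le a,\ |w|=1}|\partial_{e_kw}^3F(x+e_kh)| .
\]
For $0<\theta<1$ there is $c_\theta\ge1$, depending only on $\theta$ and $d$,
such that for all $x$ and $a\ge0$,
\[
\sum_{k=1}^M\Psi_k(x,a)\le c_\theta M^\theta e^{c_\theta a^2}.
\]
\end{lemma}

\begin{proof}
Put $\nabla_{M+1}f=0$. Summation by parts gives
\begin{equation}\label{eq:abel}
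\partial_vf=\sum_{l=1}^M(\nabla_lf-\nabla_{l+1}f)\tran(v_1+\cdots+v_l).
\end{equation}
Let $g(I)=\sum_{l\in I}|\nabla_lf-\nabla_{l+1}f|$, evaluated at $x+Z$. The
partial sums of $v$ can be chosen freely, so the Lipschitz property gives
$g(\{1,\ldots,M\})\le1$.

Fix $k$, $h$ and $w$. For $0\le j\le\nu$, let $I_j(k)$ be the dyadic interval
of length $2^j$ containing $k$, and let $u_j=2^{-j}\sum_{l\in I_j(k)}e_lw$. Put
$u_{\nu+1}=0$, $I_{\nu+1}(k)=I_\nu(k)$ and $v_j=u_j-u_{j+1}$. Since $u_0=e_kw$,
\begin{equation}\label{eq:tele}
\partial_{e_kw}^3=\sum_{j=0}^\nu(\partial_{u_j}^3-\partial_{u_{j+1}}^3)
=\sum_{j=0}^\nu(\partial_{u_j}^2+\partial_{u_j}\partial_{u_{j+1}}
+\partial_{u_{j+1}}^2)\,\partial_{v_j}.
\end{equation}
The partial sums of $v_j$ have norm at most one and vanish outside
$I_{j+1}(k)$. By \eqref{eq:abel}, $|\partial_{v_j}f(x+Z)|\le g(I_{j+1}(k))$.

We put the other two derivatives on the Gaussian density. For $y=e_kh$ and
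$u,u'\in\{u_j,u_{j+1}\}$,
\[
\partial_u\partial_{u'}\partial_{v_j}F(x+y)
=E\Big[\partial_{v_j}f(x+Z)\,
\big\{\langle u,Z-y\rangle\langle u',Z-y\rangle-\langle u,u'\rangle\big\}\,
e^{\langle y,Z\rangle-|h|^2/2}\Big].
\]
Let $Z^*$ be the maximum of $|I|^{-1/2}|\sum_{l\in I}Z_l|$ over the $2M-1$
dyadic intervals $I$. Then $|\langle u,Z-y\rangle|\le2^{-j/2}(Z^*+a)$,
$|\langle u,u'\rangle|\le2^{-j}$ and $\langle y,Z\rangle\le aZ^*$. Hence, by
\eqref{eq:tele},
\[
\Psi_k(x,a)\le3\sum_{j=0}^\nu2^{-j}E\big[g(I_{j+1}(k))\,\Gamma\big],\qquad
\Gamma=\{1+(Z^*+a)^2\}e^{aZ^*}.
\]
Since $\sum_kg(I_{j+1}(k))\le2^{j+1}$, we get
$\sum_k\Psi_k(x,a)\le6(\nu+1)E\Gamma$.

Finally, $\Gamma\le c\exp(ca^2+\theta Z^{*2}/8)$ with $c=c(\theta)$, and
$Ee^{Z^{*2}/4}\le2^{1+d/2}M$. Jensen's inequality gives
$E\Gamma\le ce^{ca^2}(2^{1+d/2}M)^{\theta/2}$. As $\nu+1=O(M^{\theta/2})$, the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:noise}
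Under the assumptions of Proposition \ref{prop:indep}, even without the lower
bound on $\Var(\xi_k)$, we have $\D(\xi+Z,\gamma+Z)\le CN^{1/q}$.
\end{lemma}

\begin{proof}
Since $E|\xi_i|^2\le1+\Lambda$, we may assume that $N$ is large.

\emph{Truncation.} Let $\xi_i'$ be $\xi_i\one_{|\xi_i|\le N^{1/q}}$ minus its
mean. We have $E|\xi_i|^2\one_{|\xi_i|>N^{1/q}}\le\Lambda N^{2/q-1}$. This
bounds $E|\xi_i-\xi_i'|^2$. It also shows that the positive semi-definite
matrix $\Var(\xi_i)-\Var(\xi_i')$ has trace at most $2\Lambda N^{2/q-1}$. By
\eqref{eq:burk}, replacing $\xi$ by $\xi'$, and removing the corresponding
independent part of $\gamma$, costs at most $CN^{1/q}$. We may thus assume that
\[
|\xi_i|\le b:=2N^{1/q},\qquad E|\xi_i|^3\le C .
\]

\emph{Grouping.} Let $\theta=1/(2q)$, and let $K$ be the smallest power of two
with $K\ge8c_\theta b^2/\log b$. Then $K\le N$, because $q\ge3$ and $N$ is
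large. Cut $\{1,\ldots,N\}$ into $M=N/K$ blocks of length $K$, and let $\Pi x$
be the sequence of block sums of $x$.

Put $u=b^{-1}\log b$. By convexity, $e^{ut}\le1+t$ for $0\le t\le b$. So for
any unit vector $w$,
\[
Ee^{uw\tran\xi_i}\le1+u^2E\{|\xi_i|^2(1+|\xi_i|)\}\le e^{Cu^2},
\]
and the same final bound holds for $\gamma_i$ and $Z_i$. Let $x$ be $\xi+Z$ or
$\gamma+Z$. Let $T$ be the largest absolute coordinate of any of the $N$
partial sums of $x$ within blocks. Then $e^{uET}\le Ee^{uT}\le2dNe^{CKu^2}$,
and so $ET\le C(u^{-1}\log N+Ku)\le Cb$. By (d), it suffices to compare
$\Pi(\xi+Z)$ with $\Pi(\gamma+Z)$.

\emph{Interpolation.} The sequence $K^{-1/2}\Pi Z$ is standard Gaussian. By
\eqref{eq:dual}, we must show that
\begin{equation}\label{eq:toshow}
\sqrt K\,|EF(\Xi_1)-EF(\Xi_0)|\le Cb,\qquad
\Xi_t=K^{-1/2}\Pi(\sqrt t\,\xi+\sqrt{1-t}\,\gamma),
\end{equation}
for every $F$ as in Lemma \ref{lem:third}. Here $\xi$ and $\gamma$ are taken
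independent. Let $k=k(i)$ be the block containing $i$. Gaussian integration by
parts gives
\[
\frac{d}{dt}EF(\Xi_t)=\frac12\sum_{i=1}^N
E\Big[(tK)^{-1/2}\xi_i\tran\nabla_kF(\Xi_t)
-K^{-1}\tr\{\Var(\xi_i)\nabla_k^2F(\Xi_t)\}\Big].
\]
Expand the $i$th term about $\Xi_t^i=\Xi_t-\sqrt{t/K}\,e_k\xi_i$, which is
independent of $\xi_i$. The term with $\nabla_kF(\Xi_t^i)$ has mean zero, and
the two terms with $\nabla_k^2F(\Xi_t^i)$ cancel in expectation. Put
$a=2b/\sqrt K$, so that $|\Xi_t-\Xi_t^i|\le a/2$. By polarization, the
remainder is at most
\[
CK^{-3/2}\,E|\xi_i|^3\,E\Psi_k(\Xi_t^i,a/2)\le CK^{-3/2}E\Psi_k(\Xi_t,a).
\]
Each $k$ occurs for $K$ values of $i$. Lemma \ref{lem:third} therefore bounds
the left side of \eqref{eq:toshow} by $CM^\theta e^{c_\theta a^2}$. By the
choice of $\theta$ and $K$, both $M^\theta$ and $e^{c_\theta a^2}$ are at most
$\sqrt b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
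Let $D_N$ be the supremum of $\D(\xi,\gamma)$ over all sequences satisfying the
assumptions, with $d,q,\Lambda$ fixed. Clearly $D_1\le C$. Let $N\ge2$. Since
$\phi_{N/2}\le\phi_N$, the even-numbered entries of $\xi$ satisfy the
assumptions with $N/2$. By (b),
\[
\D\big(\xi,(\xi_1,\gamma_2,\xi_3,\gamma_4,\ldots)\big)\le D_{N/2}.
\]
As $\Var(\gamma_{2k})\ge I_d$, we can write $\gamma_{2k}$ as $Z_k$ plus an
independent vector. By (b) again,
\[
\D\big((\xi_1,\gamma_2,\xi_3,\gamma_4,\ldots),\gamma\big)
\le\D\big((\xi_1,Z_1,\xi_3,Z_2,\ldots),(\gamma_1,Z_1,\gamma_3,Z_2,\ldots)\big).
\]
Moving each $Z_k$ one place to the left costs $E\max_k|Z_k|\le CN^{1/q}$. After
this, Lemma \ref{lem:noise} applies to the odd-numbered entries. Thus
$D_N\le D_{N/2}+CN^{1/q}$, and summing the geometric series completes the
proof.
\end{proof}

\subsection{Moment bounds:}
In this subsection $J$ is any interval of $l$ positive integers.

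\begin{lemma}\label{lem:mdep}
Under \eqref{eq:decay}, for $0\le h<h'\le\infty$,
\[
\big\||X_J^{[h']}-X_J^{[h]}|_*\big\|_p\le C\sqrt l\,(h+1)^{-\chi}.
\]
\end{lemma}

\begin{proof}
For $g\ge0$, the vector
\[
X_i^{[g+1]}-X_i^{[g]}=E(X_i-X_{i,(i-g)}\mid\epsilon_{i-g},\ldots,\epsilon_i)
\]
has $\|\cdot\|_p$-norm at most $\delta_{g,p}$. It is a function of
$(\epsilon_t)_{t\ge i-g}$ with conditional mean zero given
$(\epsilon_t)_{t>i-g}$. For fixed $g$, these vectors are thus martingale
differences in decreasing order of $i$. Reversing the order changes $|\cdot|_*$
by a factor of at most two. Apply \eqref{eq:burk} and sum over $h\le g<h'$.
\end{proof}

\begin{lemma}\label{lem:nagaev}
Assume (2.A) and \eqref{eq:decay} with $\chi>1/2-1/p$, and let $q\ge p$. There
is a sequence $\kappa_l\to0$ such that, for every $J$ and every power of two
$m\le l$,
\[
|X_J^{[m]}|_*\le R+R',\qquad\|R\|_q\le C\sqrt l,\qquad
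\|R'\|_p\le\kappa_l\,l^{1/p},
\]
for some nonnegative random variables $R$ and $R'$.
\end{lemma}

The condition on $\chi$ holds in section \ref{sec:details}, since
$(p-2)/4>1/2-1/p$.

\begin{proof}
Write $X^{[m]}=\sum_{j=0}^{\log_2m}\Delta^j$, where
$\Delta^j=X^{[2^j]}-X^{[\lfloor2^{j-1}\rfloor]}$. Fix $j$. Cut $J$ into at most
$2l2^{-j}$ consecutive pieces of length $2^j$, the last possibly shorter. Let
$T_t$ be the sum of $\Delta^j$ over the $t$th piece, and let $T_t^*$ be its
$|\cdot|_*$-norm on that piece. Pieces whose indices have the same parity are
independent. By Lemma \ref{lem:mdep}, $\|T_t^*\|_p\le C2^{j(1/2-\chi)}$. Put
\[
y=\sqrt l\,2^{-j\chi},\qquad P_j=\sum_tE(T_t^*)^p\one_{T_t^*>y}.
\]
Since $2^j\le l$,
\begin{equation}\label{eq:P}
\sum_tE(T_t^*)^2\le Cy^2,\qquad P_j\le Cl\,2^{-jp(\chi-1/2+1/p)}\le Cy^p .
\end{equation}

Let $T_t'$ and $T_t''$ be $T_t\one_{T_t^*\le y}$ and $T_t\one_{T_t^*>y}$, each
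minus its mean. Then $|\Delta_J^j|_*\le R_j+R_j'$, where
\[
R_j=y+|T'|_*,\qquad R_j'=\max_tT_t^*\one_{T_t^*>y}+|T''|_* .
\]
Apply \eqref{eq:ros} to the even and the odd pieces separately. With
\eqref{eq:P}, this gives
\[
ER_j^q\le Cy^q,\qquad E(R_j')^p\le C\{P_j+(y^{2-p}P_j)^{p/2}\}\le CP_j .
\]
Take $R=\sum_jR_j$ and $R'=\sum_jR_j'$. Then $\|R\|_q\le C\sqrt l$ and
$\|R'\|_p\le Cl^{1/p}\sum_j(P_j/l)^{1/p}$.

By \eqref{eq:P}, the terms of the last sum are dominated by a convergent
geometric series. For fixed $j$, each $T_t^*$ is at most a sum of $2^{j+1}$
norms of conditional expectations of the $X_i$. By (2.A), the variables
$(T_t^*)^p$ are therefore uniformly integrable, over all positions of the
piece. As $y\to\infty$ with $l$, we get $P_j/l\to0$ uniformly in $J$. Dominated
convergence gives $\kappa_l\to0$.
\end{proof}

\end{document}
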